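# Brochette percolation in every dimension, and a sharp density criterion in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duminil-Copin, Hilário, Kozma and Sidoravicius proved that reinforcing an i.i.d. set of columns of $\mathbb Z^2$ strictly lowers the critical point, and asked for a three-dimensional version. We prove their theorem in every dimension $d\ge3$. In the plane we determine exactly which deterministic sets of columns lower the critical point: those of positive lower density.

## 1. Results

Write $\mathbb Z^d=\mathbb Z^{d-1}\times\mathbb Z$, and let $\pi$ be the projection onto $\mathbb Z^{d-1}$. Given $\Lambda\subset\mathbb Z^{d-1}$, call an edge *reinforced* if it lies in a line $\{x\}\times\mathbb Z$ with $x\in\Lambda$. Under $\mathbb P^\Lambda_{p,q}$, edges are independently open, with probability $p$ if reinforced and $q$ otherwise. Put $\theta^\Lambda(p,q)=\mathbb P^\Lambda_{p,q}(0\leftrightarrow\infty)$. Let $p_c\le1/2$ be the critical point of homogeneous bond percolation on $\mathbb Z^d$.

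**Previous results.** The enhancement method of Aizenman and Grimmett [AG] handles sets $\Lambda$ with bounded gaps. For $d=2$ and i.i.d. $\Lambda$ of density $\rho>0$, the main theorem of [DHKS] gives, for every $\varepsilon>0$, a $\delta>0$ such that $\theta^\Lambda(p_c+\varepsilon,p_c-\delta)>0$ almost surely. Castro, Sanchis and Silva [CSS] extended this to slabs, and to renewal sets whose gaps have a power-law tail with a sufficiently large exponent. Both papers pose the three-dimensional case as an open problem.

Related strict inequalities concern diluted planar lattices [HSS] and planar site percolation reinforced at the intersections of random rows and columns [BSSS]. An oriented analogue at criticality is proved in [LV]. To my knowledge, the problem on $\mathbb Z^3$ has remained open, and no necessary and sufficient condition was known in the plane.

**Theorem 1.** *Let $d\ge3$, $\varepsilon\in(0,1-p_c]$ and $\rho\in(0,1]$. Let $\Lambda$ contain each point of $\mathbb Z^{d-1}$ independently with probability $\rho$. There is $\delta=\delta(d,\varepsilon,\rho)>0$ such that, almost surely,*
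$$\theta^\Lambda(p_c+\varepsilon,p_c-\delta)>0 .$$

For $\Lambda\subset\mathbb Z$, let $\operatorname{den}(\Lambda)=\liminf_{n\to\infty}|\Lambda\cap[-n,n]|/(2n)$.

**Theorem 2.** *Let $d=2$.*

*(a) For all $\varepsilon\in(0,\frac12]$ and $\alpha>0$ there is $\delta=\delta(\varepsilon,\alpha)>0$ such that $\theta^\Lambda(\frac12+\varepsilon,\frac12-\delta)>0$ for every $\Lambda$ with $\operatorname{den}(\Lambda)\ge\alpha$.*

*(b) If $\operatorname{den}(\Lambda)=0$, then $\theta^\Lambda(p,q)=0$ for all $p<1$ and $q<\frac12$.*

By the ergodic theorem, the conclusion of [DHKS] therefore holds for every nonempty stationary ergodic $\Lambda\subset\mathbb Z$, with no mixing or tail assumption. For a renewal set and $p\in(\frac12,1)$, the critical point is lowered if and only if the gaps have finite mean.

**Method.** The proof in [DHKS] spreads the reinforcement uniformly over a box and then uses a polynomial bound on the correlation length. The bound $\exp(C|p-p_c|^{-2})$ of [DKT], valid in every dimension, is too weak for that argument. We instead spread a much larger reinforcement over *most* of the box. An entropy inequality (Lemma 4) shows that, for a noise sensitive event, the remaining edges cost little. In the plane, an exact computation in a layered Ising model (Lemma 9) replaces the multiscale input of [DHKS].

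## 2. Conventions and known inputs

Let $B_n(z)=z+\{-n,\dots,n\}^d$, $B_n=B_n(0)$ and $\partial B_n=B_n\setminus B_{n-1}$. A *cube of side $k$* is a translate of $\{0,\dots,k\}^d$, or of $\{0,\dots,k\}^{d-1}$. We write $\mathbb P_{\mathbf r}$ for the product measure with parameters $\mathbf r=(r_e)$, and $\mathbb P_p$ in the homogeneous case. The probability that $e$ is pivotal for the event under discussion is $\operatorname{Inf}_e$.

Constants $c,C>0$ depend only on $d$, except that in Section 4 they may also depend on $\varepsilon$ and $\rho$. By monotonicity we assume $\varepsilon\le1/4$.

For an event $A$ depending on finitely many edges, let $\widehat A(S)$ be the coefficients of $\mathbf 1_A$ in the orthonormal basis $\prod_{e\in S}(\omega_e-p)/\sqrt{p(1-p)}$ of $L^2(\mathbb P_p)$. Put
$$\operatorname{Stab}_{p,t}(A)=\sum_{S\ne\emptyset}(1-t)^{|S|}\widehat A(S)^2 .$$

We use Harris' inequality, Russo's formula, Russo–Seymour–Welsh (RSW) estimates and the Harris–Kesten theorem, together with the following facts.

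**(F1)** $\mathbb P_p(0\leftrightarrow\infty)\ge p-p_c$ for $p\ge p_c$ [DT].

**(F2)** Uniformly in $p\in[p_c,3/4]$, the probability that two distinct clusters of the configuration restricted to $B_n$ both meet $B_1$ and $\partial B_n$ is at most $Cn^{-c}$. This is the Aizenman–Kesten–Newman bound; see [DKT, Proposition 1].

**(F3)** For $u,v\in B_n$, we have $\mathbb P_{p_c}(u\leftrightarrow v\text{ in }B_{2n})\ge cn^{-2d(d-1)}$.

This is [C, Lemma 6.1], stated there for sites. The proof for bonds is the same. At $p_c$ one has $\sum_{x\in\partial B_k}\mathbb P(0\leftrightarrow x\text{ in }B_k)\ge c$ [DT]. Reflection and Harris' inequality then connect $0$ to $2k\mathbf e_i$ in $B_k\cup B_k(2k\mathbf e_i)$ with probability at least $ck^{2-2d}$. Join $u$ to $v$ by at most $d$ such steps and $d$ single edges.

**(F4)** For $p\in[p_c,3/4]$, $t\in(0,1/2]$ and any event $A$,
$$\sum_S(1-t)^{|S|}\widehat A(S)^2\le\mathbb P_p(A)^{1+ct}.$$
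This is the general hypercontractivity theorem [O, Chapter 10] applied to $\mathbf 1_A$.

**(F5)** For independent bond percolation on a finite graph, conditionally on $z\nleftrightarrow X$, increasing functions of the cluster of $z$ are positively correlated [BHK].

**(F6)** Let $p=1/2$. If a randomized algorithm determines $A$ and reveals each edge with probability at most $\gamma$, then $\sum_{|S|=k}\widehat A(S)^2\le\gamma k$ for $k\ge1$ [SS, Theorem 1.8].

**(F7)** A $\{0,1\}$-valued field on $\mathbb Z^d$ with a fixed range of dependence dominates an i.i.d. field of any prescribed density less than $1$, provided its marginals are close enough to $1$ [LSS].

## 3. Two general lemmas

### Spreading the reinforcement

Call $x\in\mathbb Z^{d-1}$ *$k$-served* if every cube of side $k$ in $x+[-k-1,k+1]^{d-1}$ meets $\Lambda$. Let $W_k$ be the set of edges whose lexicographically smaller endpoint projects to a $k$-served point.

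Let $R$ be a finite box, let $X,Y\subset R$, and put $R^\circ=R\setminus(X\cup Y)$. Call $(R,X,Y)$ *$k$-regular* if $X$ and $Y$ are at graph distance at least $3$, and every edge of $R^\circ$ lies in a cube of side $k$ contained in $R^\circ$.

We need two examples. A large enough rectangle with two opposite sides is $k$-regular. So is $(B_N,\{0\},\partial B_N)$ for large $N$, because each edge of $R^\circ$ then lies in one of the boxes $\{x\in B_{N-1}:\pm x_i\ge1\}$.

The following lemma is a version of the argument of [AG].

**Lemma 3.** *There is $K=K(d)\ge2$ with the following property. Let $q\in[p_c/2,p_c]$, let $(R,X,Y)$ be $k$-regular, and let $A=\{X\leftrightarrow Y\text{ in }R\}$. Then*
$$\mathbb P^\Lambda_{p_c+\varepsilon,q}(A)\ge\mathbb P_{\mathbf r}(A),\qquad\text{where}\quad r_e=q+\varepsilon\sum_{j=1}^kK^{-j}\mathbf 1[e\in W_j].$$

*Proof.* Consider any product measure with parameters in $[p_c/2,3/4]$. Modifying a fixed bounded set of edges changes probabilities by a bounded factor.

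First let $e,f$ be edges of a unit square $Q\subset R^\circ$. Suppose $e$ is open and pivotal, and take a self-avoiding open crossing. It uses $e$, so its first and last vertices $a,b$ in $Q$ are distinct. Close every edge touching $Q$, except the edge by which the crossing reaches $a$ and the edge by which it leaves $b$. Then open the arc of $Q$ from $a$ to $b$ that contains $f$.

Now $A$ occurs. If $f$ is closed, the two pieces of the arc are dead ends. A self-avoiding crossing would then use only originally open edges other than $e$, which is impossible. So $f$ is pivotal, and $\operatorname{Inf}_e\le C\operatorname{Inf}_f$.

Next let $e=\{x,u\}$ with $x\in X\cup Y$ and $u\in R^\circ$. Suppose $e$ is open and pivotal, and take a self-avoiding crossing meeting $X\cup Y$ only at its ends. Its other edge $e'$ at $u$ lies in $R^\circ$. Closing all edges at $u$ except $e$ and $e'$ makes $e'$ pivotal. Hence $\operatorname{Inf}_e\le C\sum\operatorname{Inf}_{e'}$, summed over the edges of $R^\circ$ at $u$. Edges with both endpoints in $X\cup Y$ are never pivotal.

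Let $e\in W_j$ with $j\le k$. A cube of side $j$ containing $e$, or an edge adjacent to $e$, contains a reinforced edge. Any two edges of this cube are linked by a chain of at most $Cj$ unit squares of the cube. Each reinforced edge arises in this way from at most $Cj^d$ edges $e$. So for a suitable $K$,
$$\sum_{e\in W_j}\operatorname{Inf}_e\le(K/2)^j\sum_{f\text{ reinforced}}\operatorname{Inf}_f .$$

For $\lambda\in[0,1]$, give $e$ the parameter $q+(1-\lambda)\varepsilon\mathbf 1[e\text{ reinforced}]+\lambda(r_e-q)$. By Russo's formula and the last display, the probability of $A$ is nonincreasing in $\lambda$. At $\lambda=0$ it is at most $\mathbb P^\Lambda_{p_c+\varepsilon,q}(A)$. ∎

### Raising the parameter outside an exceptional set

The next lemma combines noise sensitivity in the sense of [BKS] with the chain-rule proof of Shearer's inequality.

**Lemma 4.** *Let $E$ be finite, let $A\subset\{0,1\}^E$ be increasing, let $0<p<p+t<1$, and suppose $a=\mathbb P_p(A)>0$. There are numbers $h_e\ge0$ with $\sum_eh_e\le\log(1/a)$ such that the following holds for every $U\subset E$. If $\mathbb P^U$ has parameter $p$ on $U$ and $p+t$ elsewhere, then*
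$$1-\mathbb P^U(A)\le-\log\mathbb P^U(A)\le\frac{\operatorname{Stab}_{p,t}(A)}{a^2}+\sum_{e\in U}h_e .$$

*Proof.* Let $\mu$ be the standard monotone coupling $\omega\le\omega'$ of $\mathbb P_p$ and $\mathbb P_{p+t}$, and let $\nu=\mu(\,\cdot\mid\omega\in A)$. Write $D$ for relative entropy, so that $D(\nu\|\mu)=\log(1/a)$. Order $E$ and define
$$h_e=\mathbb E_\nu\, D\big(\nu(\omega_e\in\cdot\mid\omega',(\omega_f)_{f<e})\,\big\|\,\mu(\omega_e\in\cdot\mid\omega'_e)\big).$$
The chain rule gives $D(\nu_{\omega'}\|\mu_{\omega'})+\sum_eh_e=\log(1/a)$, where subscripts denote marginals.

Let $\omega''$ equal $\omega$ on $U$ and $\omega'$ elsewhere. Under $\mu$ it has law $\mathbb P^U$. Under $\nu$ it always lies in $A$, since $\omega''\ge\omega$. By data processing and the chain rule,
$$-\log\mathbb P^U(A)\le D(\nu_{\omega',\omega|_U}\|\mu_{\omega',\omega|_U})\le D(\nu_{\omega'}\|\mu_{\omega'})+\sum_{e\in U}h_e .$$
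In the last step, the term for $e$ conditions only on $\omega'$ and the earlier coordinates in $U$. It is at most $h_e$ by convexity of $D$.

The density of $\nu_{\omega'}$ with respect to $\mu_{\omega'}$ is $g=\mu(\omega\in A\mid\omega')/a$. Since $\log g\le g-1$, we have $D(\nu_{\omega'}\|\mu_{\omega'})\le\operatorname{Var}_\mu g$. With $p'=p+t$,
$$\mathbb E_\mu\Big[\frac{\omega_e-p}{\sqrt{p(1-p)}}\,\Big|\,\omega'_e\Big]=\sqrt{\frac{p(1-p')}{p'(1-p)}}\cdot\frac{\omega'_e-p'}{\sqrt{p'(1-p')}} .$$
The square of the prefactor is at most $p/p'\le1-t$. By Parseval's identity, $\operatorname{Var}_\mu g\le\operatorname{Stab}_{p,t}(A)/a^2$. ∎

The weights $h_e$ do not depend on $U$, so we can average over translations. Let $E$ be a finite set of lattice edges and $U$ any set of lattice edges. Suppose $w$ is a random lattice vector with $\operatorname{Prob}(e+w\in U)\le\kappa$ for every $e\in E$. Then for some value of $w$, the translated event satisfies
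$$1-\mathbb P^U(A+w)\le\frac{\operatorname{Stab}_{p,t}(A)}{a^2}+\kappa\log\frac1a .\tag{1}$$

## 4. Proof of Theorem 1

### 4.1 Scales and good regions

Let $m$ be an even integer, large in terms of $d,\varepsilon,\rho$. Define
$$\Gamma=2d^2+1,\qquad n_0=m^{\Gamma+1},\qquad M=n_0^2,\qquad L=M^{\Gamma+1},$$
$$k_1=\lceil(\log m)^{2/3}\rceil,\qquad k_2=\lceil(\log\log m)^{2/3}\rceil,\qquad\eta=\tfrac14\varepsilon K^{-k_1},\qquad t=\varepsilon K^{-k_2}.$$
Then
$$\eta\ge e^{-C(\log m)^{2/3}},\qquad t\ge(\log m)^{-1/10}.\tag{2}$$

We prove the theorem with $\delta=\eta$. Let $\mathbf r$ be the vector of Lemma 3 for $q=p_c-\eta$ and $k=k_1$, and put $p_e=r_e-\eta$. Applying that lemma to $(B_N,\{0\},\partial B_N)$ and letting $N\to\infty$ gives
$$\theta^\Lambda(p_c+\varepsilon,p_c-\eta)\ge\mathbb P_{\mathbf p+\eta}(0\leftrightarrow\infty).\tag{3}$$
Moreover,
$$p_e\ge p_c+2\eta+t\,\mathbf 1[e\in W_{k_2}]\qquad\text{for }e\in W_{k_1}.\tag{4}$$

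For $v\in\mathbb Z^d$ let $\Omega_v=B_{10dL}(Lv)$. Call $\pi(v)$ *good* if both of the following hold:

* every point of $\pi(\Omega_v)$ is $k_1$-served;
* in each cube of side $m/2$ in $\pi(\Omega_v)$, the fraction of points that are not $k_2$-served is at most $(\log m)^{-5}$.

The probability of being good tends to $1$ as $m\to\infty$. Indeed, since $d-1\ge2$, a point fails to be $k$-served with probability at most $(2k+3)^{d-1}e^{-\rho k^2}$. For $k=k_1$ this decays faster than any power of $m$, so a union bound gives the first condition.

For $k=k_2$ the same bound is at most $\frac12(\log m)^{-5}$. Split a cube of side $m/2$ into residue classes modulo $2k_2+3$. Each class has at least $\sqrt m$ points, and its points are served independently. By Hoeffding's inequality, the unserved fraction of a class exceeds $(\log m)^{-5}$ with probability at most $\exp(-c\sqrt m(\log m)^{-10})$. A union bound gives the second condition.

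### 4.2 Reaching a prescribed part of a face

For $n\ge1$, $1\le i\le d$ and $\sigma\in\{\pm1\}^d$, let
$$F(n,i,\sigma)=\{x\in B_n:\sigma_ix_i=n,\ \sigma_lx_l\ge0\text{ for all }l\}.$$

**Lemma 5.** *Suppose $\pi(v)$ is good and $B_{n+m}(z)\subset\Omega_v$. For every $F=F(n,i,\sigma)$,*
$$\mathbb P_{\mathbf p}\big(B_m(z)\leftrightarrow z+F+B_m\text{ in }B_{n+m}(z)\big)\ge1-(\log m)^{-3}.$$

*Proof.* Let $s=\lfloor m^{1/3}\rfloor$. For $0\le j\le s+1$ put
$$X_j=B_{js},\qquad Y_j=F+B_{js},\qquad R_j=B_{n+js},\qquad A_j=\{X_j\leftrightarrow Y_j\text{ in }R_j\}.$$
The events $A_j$ increase with $j$.

Choose $(p,j)$ uniformly in $[p_c+\eta,p_c+2\eta]\times\{1,\dots,s\}$. By Russo's formula, the total influence for $A_j$ under $\mathbb P_p$ has mean at most $1/\eta$. The mean of $\mathbb P_p(A_{j+1}\setminus A_{j-1})$ is at most $2/s$. By Markov's inequality we can fix $(p,j)$ with
$$\sum_e\operatorname{Inf}_e\le3/\eta,\qquad\mathbb P_p(A_{j+1}\setminus A_{j-1})\le6/s .$$
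By (F1) and symmetry, $a:=\mathbb P_p(A_j)\ge\mathbb P_p(A_0)\ge\eta/(d2^d)$.

We next bound individual influences, using (F2) as in [DKT]. Let $u$ be an endpoint of an edge $e$ of $R_j$. There are three cases.

* If $B_{s-1}(u)$ meets $X_j\cup Y_j$, then $e$ lies inside $X_{j+1}$ or inside $Y_{j+1}$. If $e$ is closed and pivotal, then $A_{j+1}\setminus A_j$ occurs.
* If $B_{s-1}(u)\not\subset R_j$, then $u\notin R_{j-1}$. If $e$ is open and pivotal, then $A_j\setminus A_{j-1}$ occurs.
* Otherwise, if $e$ is closed and pivotal, the event in (F2) occurs in $B_{s-1}(u)$.

Thus $\max_e\operatorname{Inf}_e\le m^{-c}$.

Now apply hypercontractivity as in [KKL]. Let $G_e$ be the event that $e$ is pivotal. For $e\notin S$ we have $\widehat{A_j}(S\cup\{e\})=\sqrt{p(1-p)}\,\widehat{G_e}(S)$. So (F4) gives
$$\operatorname{Stab}_{p,t}(A_j)\le\sum_e\operatorname{Inf}_e^{1+ct}\le3m^{-ct}/\eta .$$
By (2), $\operatorname{Stab}_{p,t}(A_j)/a^2\le\exp(-c(\log m)^{9/10})$ and $\log(1/a)\le C(\log m)^{2/3}$.

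Apply (1) to $A_j+z$, with $U$ the complement of $W_{k_2}$ and $w$ uniform in $\{0,\dots,m/2\}^{d-1}\times\{0\}$. Goodness allows $\kappa=(\log m)^{-5}$. By (4), $\mathbb P_{\mathbf p}$ dominates $\mathbb P^U$ in $\Omega_v$. Hence some event $A_j+z+w$ has $\mathbb P_{\mathbf p}$-probability at least $1-(\log m)^{-3}$. Since $js\le m/2$, it implies the event in the statement. ∎

### 4.3 Gluing with a logarithmic loss

The next lemma is a weak form of an inequality conjectured by Kozma and Nitzan [KN] and proved in 2026; see [Go]. The weak form suffices here and has a short proof, whose use of (F5) follows [KN].

**Lemma 6.** *Consider independent bond percolation on a finite graph. Let $o$ be a vertex, and let $Z,T$ be nonempty vertex sets with $\mathbb P(z\nleftrightarrow T)\le\gamma$ for all $z\in Z$. Then*
$$\mathbb P(o\leftrightarrow Z,\ o\nleftrightarrow T)\le\gamma(1+\log|Z|).$$

*Proof.* We may remove the points of $T$ from $Z$ and contract $T$ to a vertex $b$. By continuity, assume all edge probabilities lie in $(0,1)$. Write $\mathcal C_x$ for the cluster of $x$.

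Fix a nonempty $Z'\subset Z$. For $z\in Z'$, let $I_z$ be the event that $z$ is connected to no other point of $Z'\cup\{b\}$. Let $I=\bigcap_{z\in Z'}I_z$.

On $I_z$, the conditional probability of $I$ given $\mathcal C_z$ is the probability that the other points of $Z'\cup\{b\}$ are pairwise disconnected after deleting $\mathcal C_z$. This is an increasing function of $\mathcal C_z$. So (F5) gives
$$\mathbb P(o\leftrightarrow z\mid I_z)\le\mathbb P(o\leftrightarrow z\mid I).$$
The events $\{o\leftrightarrow z\}$ are disjoint on $I$, and $\mathbb P(I_z)\le\gamma$. Therefore
$$\mathbb P(|\mathcal C_o\cap Z'|=1,\ o\nleftrightarrow b)=\sum_{z\in Z'}\mathbb P(I_z)\,\mathbb P(o\leftrightarrow z\mid I_z)\le\gamma .$$

Now let $Z'$ contain each point of $Z$ independently with probability $s$. With $N=|\mathcal C_o\cap Z|$, we obtain
$$\mathbb E\big[Ns(1-s)^{N-1};\ o\nleftrightarrow b\big]\le\gamma\big(1-(1-s)^{|Z|}\big).$$
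Divide by $s$ and integrate over $(0,1)$. The left side becomes $\mathbb P(N\ge1,\ o\nleftrightarrow b)$, and the right side becomes $\gamma\sum_{i=1}^{|Z|}1/i$. ∎

### 4.4 Adding open boxes

A *seed* is a box $B_\ell(z)$ with $\ell\in\{m,M\}$ such that $p_e\ge p_c$ throughout $B_{2\ell}(z)$. It is *small* if $\ell=m$ and *large* if $\ell=M$. By "at rate $\lambda$" we mean independently with probability $1-e^{-\lambda}$.

Sample $\omega\sim\mathbb P_{\mathbf p}$. Independently, declare each seed *present* at rate $\eta\ell^{-\Gamma}$. Let $\widehat\omega$ be obtained from $\omega$ by opening all edges of all present seeds.

**Lemma 7.** $\mathbb P(0\leftrightarrow\infty\text{ in }\widehat\omega)\le\mathbb P_{\mathbf p+\eta}(0\leftrightarrow\infty)$.

*Proof.* Fix $N$ and let $A=\{0\leftrightarrow\partial B_N\}$. For $\lambda\in[0,1]$, add to $\omega$ single edges at rate $(1-\lambda)\eta$ and seeds at rate $\lambda\eta\ell^{-\Gamma}$. Call a set of edges *useful* if $A$ fails but occurs once that set is opened. By Russo's formula,
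$$\frac1\eta\frac d{d\lambda}\mathbb P(A)=\sum_{\text{seeds }B_\ell(z)}\ell^{-\Gamma}\,\mathbb P(B_\ell(z)\text{ useful})-\sum_e\mathbb P(e\text{ useful}).\tag{5}$$
We show that this is nonpositive, adapting the surgery in [C, Section 7].

Condition on the added seeds, which leaves a product measure. Let $\mathcal C_1$ be the cluster of $0$, and let $\mathcal C_2$ be the union of the clusters not contained in $B_{N-1}$. If a seed $Q=B_\ell(z)$ is useful, then $\mathcal C_1$ and $\mathcal C_2$ are disjoint and both meet $Q$. Condition on these two vertex sets. This reveals nothing about the edges that do not touch them.

Put $Q'=B_{2\ell}(z)$. Any path from $\mathcal C_1$ to $\mathcal C_2$ contains such a path whose interior vertices avoid both sets. So (F3) shows that, with conditional probability at least $c\ell^{-2d(d-1)}$, some path in $Q'$ from $\mathcal C_1$ to $\mathcal C_2$ is open except for its first and last edges. In that case a pair $\{e,f\}$ of edges of $Q'$ is useful.

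If $\{e,f\}$ is useful, then either $e$ is useful, or $f$ becomes useful after $e$ is opened. Thus
$$\mathbb P(\{e,f\}\text{ useful})\le\mathbb P(e\text{ useful})+p_c^{-1}\,\mathbb P(f\text{ useful}).$$
Summing over pairs gives
$$\mathbb P(Q\text{ useful})\le C\ell^{2d(d-1)+d}\sum_{e\subset Q'}\mathbb P(e\text{ useful}).$$
Each edge lies in at most $C\ell^d$ boxes $Q'$. Since $\Gamma=2d^2+1$, the first sum in (5) is at most $C/m$ times the second. So (5) is nonpositive.

At $\lambda=0$ the configuration is dominated by $\mathbb P_{\mathbf p+\eta}$, and at $\lambda=1$ it has the law of $\widehat\omega$. Let $N\to\infty$. ∎

### 4.5 Connecting large seeds

We steer with the sets $F(n,i,\sigma)$, as in [GM] and [KN].

**Lemma 8.** *Suppose $\pi(v)$ is good. Condition on the large seeds, and let $x,y\in B_{2L}(Lv)$ be centres of present large seeds. With conditional probability at least $1-C/\log m$, the configuration $\widehat\omega$ connects $x$ to $y$ inside $\Omega_v$.*

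*Proof.* All connections are inside $\Omega_v$, and $|\cdot|$ is the Euclidean norm. Put
$$D_j=3dL\Big(1-\frac1{8d^3}\Big)^j,\qquad T_j=\{z:|z-y|\le D_j\},\qquad T_j^+=\{z:|z-y|\le D_j+n_0\}.$$
Let $J$ be the first index with $D_J\le M$. Then $J\le C\log m$, $x\in T_0$ and $T_J\subset B_M(y)$. It therefore suffices to connect $x$ to $T_J$.

We first show that
$$\mathbb P_{\mathbf p}(B_m(z)\leftrightarrow T_{j+1})\ge1-(\log m)^{-3}\qquad(j<J,\ z\in T_j^+).\tag{6}$$
We may assume $D:=|y-z|>D_{j+1}$. Let $n=\lfloor D/d^2\rfloor$, let $\sigma$ consist of the signs of the coordinates of $y-z$, and let $i$ maximize $|y_i-z_i|$. For $\xi\in F=F(n,i,\sigma)$,
$$|z+\xi-y|^2\le D^2-\frac{2nD}d+dn^2\le D^2-\frac{nD}d\le D^2\Big(1-\frac1{2d^3}\Big).$$
So every point of $z+F+B_m$ is within distance $(1-\frac1{4d^3})(D_j+n_0)+dm$ of $y$. This is at most $D_{j+1}$, because $D_j>n_0^2$. Also $B_{n+m}(z)\subset\Omega_v$. Lemma 5 now gives (6).

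Split the small seeds into $J$ independent layers, each of rate $\eta m^{-\Gamma}/J$. Let $\omega_j$ consist of $\omega$, the present large seeds and the first $j$ layers. Let $Z_j$ be the set of centres in $T_j^+$ of the seeds in layer $j+1$. By (4), $B_m(z)$ is a seed for every $z\in T_j^+$.

Suppose $x\leftrightarrow T_j$ in $\omega_j$. The cluster of $x$ is connected and contains $B_M(x)$, so it has at least $n_0$ vertices in $T_j^+$. Given $\omega_j$, it misses $Z_j$ with probability at most
$$\exp(-n_0\eta m^{-\Gamma}/J)=\exp(-\eta m/J)\le e^{-\sqrt m}.$$

Given all the seeds, $\omega_{j+1}$ has a product law, and $B_m(z)$ is fully open for each $z\in Z_j$. By (6), each such $z$ is connected to $T_{j+1}$ with conditional probability at least $1-(\log m)^{-3}$. Since $Z_j$ has at most $m^C$ points, Lemma 6 gives
$$\mathbb P(x\leftrightarrow Z_j\text{ and }x\nleftrightarrow T_{j+1}\text{ in }\omega_{j+1})\le C(\log m)^{-2}.$$

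Combining the last two bounds,
$$\mathbb P(x\leftrightarrow T_{j+1}\text{ in }\omega_{j+1})\ge\mathbb P(x\leftrightarrow T_j\text{ in }\omega_j)-C(\log m)^{-2}.$$
Sum over $j<J$. ∎

### 4.6 Conclusion

Goodness is a field on $\mathbb Z^{d-1}$ whose range of dependence is bounded independently of $m$, and whose marginals tend to $1$. Since $d-1\ge2$, (F7) shows that for large $m$ there is almost surely an infinite self-avoiding path $u_0,u_1,\dots$ of good points. Fix such a $\Lambda$.

Let $x_v$ be the lexicographically first centre of a present large seed in $B_L(Lv)$, if there is one. When $\pi(v)$ is good, call $v$ *occupied* if $x_v$ exists and, for each neighbour $v'$ of $v$, the point $x_{v'}$ exists and is connected to $x_v$ by $\widehat\omega$ inside $\Omega_v$.

Each of these $2d+1$ centres fails to exist with probability at most $\exp(-L\eta M^{-\Gamma})=e^{-\eta M}$. By Lemma 8, $v$ is occupied with probability at least $1-C/\log m$, uniformly in $\Lambda$. Occupation also has a range of dependence bounded independently of $m$.

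Declare $v$ occupied whenever $\pi(v)$ is not good, and apply (F7). The set $\{u_0,u_1,\dots\}\times\mathbb Z$ contains a copy of the half-plane $\mathbb N\times\mathbb Z$. So for large $m$ it almost surely contains an infinite occupied path.

The points $x_v$ along this path lie in one infinite cluster of $\widehat\omega$. By Harris' inequality, the origin lies in an infinite cluster of $\widehat\omega$ with positive probability. Lemma 7 and (3) complete the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 A product bound for layered percolation

The next bound does not depend on the order of the columns. This is why a density assumption is enough.

**Lemma 9.** *Consider independent bond percolation on $\{0,\dots,n\}\times\{1,\dots,H\}$. Vertical edges in column $j$ have parameter $s_j\in[0,1)$. Horizontal edges between columns $j-1$ and $j$ have parameter $t_j\in(0,1)$. For every vertex $o$ in column $0$,*
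$$\sum_{y=1}^H\mathbb P(o\leftrightarrow(n,y))\le\prod_{j=1}^nt_j\prod_{j=0}^n\frac{1+s_j}{1-s_j}.$$

*Proof.* Let $\langle\cdot\rangle$ denote the Ising model on this graph with free boundary conditions, vertical couplings $\beta_j=\operatorname{artanh}s_j$ and horizontal couplings $\beta'_j=\operatorname{artanh}t_j$. In its random-cluster representation [Gr], an edge of coupling $\beta$ is open with conditional probability at least $\tanh\beta$, whatever the other edges are. Hence
$$0\le\mathbb P(o\leftrightarrow x)\le\langle\sigma_o\sigma_x\rangle .$$

We use the disorder variables of Kadanoff and Ceva [KC]. For $1\le y<H$ let
$$M_j(y)=\exp\Big(-2\sum_{i=j}^n\beta_i\sigma_{i,y}\sigma_{i,y+1}\Big).$$
Set $M_j(0)=M_j(H)=1$ and $M_{n+1}\equiv1$. Write $\overline M_j(y)=M_j(y)+M_j(y-1)$, and define
$$a_j=\sum_{y=1}^H\langle\sigma_o\sigma_{j,y}\overline M_j(y)\rangle,\qquad b_j=\sum_{y=1}^H\langle\sigma_o\sigma_{j,y}\overline M_{j+1}(y)\rangle .$$

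*Across a column.* Let $c_j=\langle\sigma_o(\sigma_{j,1}+\sigma_{j,H})\rangle\ge0$. Regrouping the terms gives
$$a_j-c_j=\sum_{y=1}^{H-1}\langle\sigma_o(\sigma_{j,y}+\sigma_{j,y+1})M_j(y)\rangle .$$
The same formula with $M_{j+1}$ gives $b_j-c_j$. The factor $\sigma_{j,y}+\sigma_{j,y+1}$ vanishes unless the two spins agree, and then $M_{j+1}(y)=e^{2\beta_j}M_j(y)$. Thus $b_j-c_j=e^{2\beta_j}(a_j-c_j)$, and so
$$b_j\le e^{2\beta_j}a_j=\frac{1+s_j}{1-s_j}\,a_j .\tag{7}$$

*Between columns.* Let $\phi$ flip the spins $\sigma_{i,y}$ with $i\ge j$ in a single row $y$. It replaces $M_j(y)$ and $M_j(y-1)$ by their reciprocals. For $j\ge1$ it multiplies the Boltzmann weight by $M_j(y)M_j(y-1)\exp(-2\beta'_j\sigma_{j-1,y}\sigma_{j,y})$. So for any function $G$,
$$\langle G\,\overline M_j(y)\rangle=\big\langle(G\circ\phi)\,\overline M_j(y)\exp(-2\beta'_j\sigma_{j-1,y}\sigma_{j,y})\big\rangle .\tag{8}$$
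Take $G=\sigma_o\sigma_{j-1,y}$, which is invariant under $\phi$, and sum over $y$. This gives $b_{j-1}=\cosh(2\beta'_j)\,b_{j-1}-\sinh(2\beta'_j)\,a_j$, that is,
$$a_j=t_j\,b_{j-1}.\tag{9}$$

*The first column.* For $j=0$, identity (8) holds without the exponential factor. If $(0,y)\ne o$, then $\sigma_o\sigma_{0,y}$ changes sign under $\phi$, so row $y$ contributes zero to $a_0$. Flipping all spins above row $y$ shows that $\langle M_0(y)\rangle=1$. Hence $a_0=2$.

Finally $b_n=2\sum_y\langle\sigma_o\sigma_{n,y}\rangle$. Iterating (7) and (9) proves the lemma. ∎

### 5.2 Crossing strips of blocks

Fix a scale $L$ and put $S_v=Lv+[0,L]^2$ for $v\in\mathbb Z^2$. A *bond* is a nearest-neighbour pair $b=\{v,v'\}$. Its *column* is the smaller of the first coordinates of $v$ and $v'$.

Let $E_b$ be the event that the domino $S_v\cup S_{v'}$ is crossed lengthwise, and each of its two squares is crossed in the other direction. If $E_b$ and $E_{b'}$ occur for adjacent bonds, their lengthwise crossings are connected. Each domino shares edges with at most $\Delta$ others, where $\Delta$ is an absolute constant.

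**Lemma 10.** *Let $\mathbb P$ be any product measure and let $\zeta\in(0,1/4]$. Let $I,I'$ be integer intervals with $|I|\ge2$ and $|I'|=H\ge2$, and put $R=\bigcup_{v\in I\times I'}S_v$. Suppose that:*

* *$\mathbb P(E_b)\ge e^{-u_i}$ for every bond in column $i\in I$;*
* *in $g$ of these columns, every vertical bond has $\mathbb P(E_b)\ge1-\zeta^{\Delta+1}$.*

*With $\mathcal U=\sum_{i\in I}(u_i+\Delta+2)$,*
$$\mathbb P(R\text{ has no vertical crossing})\le H(2\zeta)^ge^{\mathcal U},$$
$$\mathbb P(R\text{ has no horizontal crossing})\le\exp(-He^{-\mathcal U}).$$

*Proof.* We use independent thinning, as in [LSS] and [DHKS]. Call the vertical bonds in the $g$ distinguished columns *strong*, and all other bonds *weak*. Take independent Bernoulli variables $\tau_b$, equal to $0$ with probability $\zeta$ for strong bonds and $1/2$ for weak bonds. Reveal the variables $V_b=\tau_b\mathbf 1_{E_b}$ for the bonds of $I\times I'$, with all weak bonds first.

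Let $G$ be a possible history before $b$ is revealed. Obtain $G'\supset G$ by dropping the conditions $V_{b'}=0$ for those $b'$ whose dominoes share an edge with that of $b$. Given the variables $\tau$ and the edges outside the domino of $b$, the event $G'$ is increasing. So Harris' inequality gives $\mathbb P(E_b\mid G')\ge\mathbb P(E_b)$.

Let $\lambda$ be the probability that $\tau_{b'}=0$ for all the dropped bonds. That event is independent of $(G',E_b)$, and together with $G'$ it implies $G$. Consequently
$$\mathbb P(E_b\mid G)\ge\lambda\,\mathbb P(E_b),\qquad\mathbb P(E_b^c\mid G)\le\mathbb P(E_b^c)/\lambda .$$
For a weak bond $\lambda\ge2^{-\Delta}$, because all earlier bonds are weak. For a strong bond $\lambda\ge\zeta^\Delta$. Thus $(V_b)$ dominates independent bond percolation with parameter $1-2\zeta$ on strong bonds and $2^{-\Delta-1}e^{-u_i}$ on weak bonds of column $i$.

A crossing of $I\times I'$ by bonds with $V_b=1$ gives a crossing of $R$. In the independent model, each of the $H$ rows is fully open with probability at least $e^{-\mathcal U}$. This proves the second bound.

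If the independent model has no vertical crossing, its dual has a horizontal crossing, starting from one of at most $H$ vertices. Apply Lemma 9 to the dual, with $s_j=0$ in the two outer columns. At least $g$ of the $t_j$ equal $2\zeta$. The dual column between columns $i$ and $i+1$ contributes a factor at most $2^{\Delta+2}e^{u_i}$. This proves the first bound. ∎

### 5.3 Columns with few unserved points

**Lemma 11.** *For every $\gamma>0$ there is $\kappa>0$ with the following property. For every $k$ there is $L_0=L_0(k,\varepsilon,\gamma)$ such that, if $L\ge L_0$ is even and at most $\kappa L$ points of $[(i-1)L,(i+2)L]$ are not $k$-served, then every vertical bond in column $i$ satisfies*
$$\mathbb P^\Lambda_{1/2+\varepsilon,1/2}(E_b)\ge1-\gamma .$$

*Proof.* By translation, assume the domino is $[0,L]\times[0,2L]$. Consider three events:

* a vertical crossing of $[0,L/2]\times[0,2L]$;
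* a horizontal crossing of $[-L/2,L]\times[0,L]$;
* a horizontal crossing of $[-L/2,L]\times[L,2L]$.

If each occurs after its own horizontal translation by some $w\in\{0,\dots,L/2\}$, then $E_b$ occurs. Let $A$ be one of the three events. By RSW, $\mathbb P_{1/2}(A)\ge c$.

We can determine $A$ by choosing a uniform lattice line of the rectangle, perpendicular to the crossing direction, and revealing the clusters that meet it. Each edge is revealed with probability at most
$$\frac CL\Big(1+\sum_{r=1}^{2L}\mathbb P_{1/2}(0\leftrightarrow\partial B_r)\Big),$$
which tends to $0$. By (F6), $\operatorname{Stab}_{1/2,t}(A)\to0$ as $L\to\infty$, for the fixed value $t=\varepsilon K^{-k}$.

Apply (1) with $U$ the complement of $W_k$ and $w$ uniform, and then apply Lemma 3. Some translate of $A$ fails under $\mathbb P^\Lambda_{1/2+\varepsilon,1/2}$ with probability at most $o(1)+2\kappa\log(1/c)$. Choose $\kappa$, and then $L_0$, to make this at most $\gamma/3$. ∎

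### 5.4 Proof of part (a)

**Constants.** By RSW and Harris' inequality, $\mathbb P_{1/2}(E_b)\ge2c_0$ at all scales, for an absolute constant $c_0>0$. Put $B=\log(1/c_0)+\Delta+2$. Choose $\zeta\le1/4$ with $(2\zeta)^{\alpha/2}\le e^{-10B}$. Let $\gamma=\zeta^{\Delta+1}/2$, take $\kappa$ from Lemma 11, and put $J=\lceil144/(\alpha\kappa)\rceil$.

Set $r_1=1$. For $j=1,\dots,J$, choose an even $L_j\ge\max\{L_0(4r_j,\varepsilon,\gamma),\,4r_j+1\}$ and set $r_{j+1}=3L_j$.

At these scales each $E_b$ depends on at most $CL_J^2$ edges. So we can choose $\delta>0$, independently of $\Lambda$, such that lowering $q$ from $1/2$ to $1/2-\delta$ changes each $\mathbb P(E_b)$ by at most $\min(c_0,\gamma)$. From now on $\mathbb P=\mathbb P^\Lambda_{1/2+\varepsilon,1/2-\delta}$.

**Choice of scale.** Let $n$ be large, so that $\Lambda_n=\Lambda\cap[-n,n]$ has at least $\alpha n$ points. Let $N_j$ be the set of integers within distance $r_j$ of $\Lambda_n$. These sets increase with $j$, and $|N_{J+1}|\le3n$. So some $j\le J$, possibly depending on $n$, satisfies
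$$|N_{j+1}\setminus N_j|\le3n/J .$$
Write $r=r_j$, $k=4r$ and $L=L_j$.

At least $\alpha n/L$ intervals $[iL,(i+1)L)$ meet $\Lambda_n$. For each such $i$, the interval $T_i=[(i-2)L,(i+3)L]$ lies in $N_{j+1}$. Each integer belongs to at most six of the $T_i$. Hence the number of these $i$ with $|T_i\setminus N_j|>\kappa L/4$ is at most
$$\frac{72n}{J\kappa L}\le\frac{\alpha n}{2L}.$$

Take any of the remaining $i$. If $x\in[(i-1)L,(i+2)L]$ is not $k$-served, then $[x-k-1,x+k+1]$ contains $4r+1$ consecutive integers outside $\Lambda$. The middle $2r+1$ of them lie in $T_i\setminus N_j$. By double counting, the number of such $x$ is at most
$$\frac{2k+3}{2r+1}\,|T_i\setminus N_j|\le\kappa L .$$
By Lemma 11, at least $\alpha n/(2L)$ of the columns meeting $[-n,n]$ therefore have $\mathbb P(E_b)\ge1-\zeta^{\Delta+1}$ for all their vertical bonds.

**Crossings.** Put $H_n=\lceil e^{6Bn/L_J}\rceil$ and $h_n=L_JH_n$. In Lemma 10 we may take $\mathcal U=B|I|$.

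First apply that lemma at scale $L$, with $h_n$ rows and the at most $3n/L$ columns meeting $[-n,n]$. The probability that $[-2n,2n]\times[0,h_n]$ has no vertical crossing is at most
$$h_n\,e^{-10Bn/L}\,e^{3Bn/L}\le2L_J\,e^{-Bn/L_J}.$$

Next apply it at scale $L_J$, with $H_n$ rows and at most $5n/L_J$ columns. The probability that $[-2n-2,2n+2]\times[0,h_n]$ has no horizontal crossing is at most $\exp(-e^{Bn/L_J})$.

By the Borel–Cantelli lemma, almost surely both crossings exist for all large $n$. The $n$th horizontal crossing meets the $n$th and $(n+1)$st vertical crossings, so there is an infinite cluster. By Harris' inequality, $\theta^\Lambda(\frac12+\varepsilon,\frac12-\delta)>0$. ∎

### 5.5 Proof of part (b)

We apply Lemma 10 to the dual configuration, translated so that the primal origin is the point $(\frac12,\frac12)\in S_0$.

Put $B=\Delta+4$ and $\zeta=\frac12e^{-12B}$. Since $1-q>1/2$, we can fix $L$ with $\mathbb P_{1-q}(E_b)\ge1-\zeta^{\Delta+1}$.

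Call a column *clean* if no dual edge in any of its dominoes crosses a reinforced edge. For clean columns take $u_i=1$. Since $p<1$, for all other columns we can take $u_i$ to be a finite constant depending only on $p$ and $L$.

Each point of $\Lambda$ affects at most three columns. Because $\operatorname{den}(\Lambda)=0$, there is a sequence $N\to\infty$ along which only $o(N)$ columns in $[-N,N]$ are not clean. For large $N$ in this sequence, each of the intervals $I=[1,N]$, $[-N,-1]$ and $[-N,N]$ has $\mathcal U\le B|I|$ and at least $N/2$ clean columns.

Put $H=\lceil e^{4BN}\rceil$. Consider dual vertical crossings of the block rectangles
$$[1,N]\times[-H,H]\quad\text{and}\quad[-N,-1]\times[-H,H],$$
and dual horizontal crossings of the block rectangles
$$[-N,N]\times[1,H]\quad\text{and}\quad[-N,N]\times[-H,-1].$$
If all four exist, they contain a dual circuit around the origin. By Lemma 10,
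$$\theta^\Lambda(p,q)\le2(2H+1)\,e^{-6BN}e^{BN}+2\exp(-He^{-3BN}).$$
The right side tends to $0$ along the sequence. ∎
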